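\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the co-existence asymptotics]
{A short proof of the co-existence asymptotics for branching populations in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two critical branching processes driven by a common random environment are both alive at time $n$ with probability asymptotic to $An^{-\theta}$, where $A>0$ and $\theta$ depends only on a correlation coefficient. We give a short proof of this theorem of Elizarov and Wachtel under their original assumptions. It needs neither a change of measure nor their estimates for entropic repulsion. Instead, we bound the time which the associated random walk spends near the boundary of the quadrant by inserting a block of steps into its path. The argument also applies to non-geometric offspring laws.
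\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

We study two populations which reproduce independently in a common random environment, a model due to Vatutin and Liu~\cite{VL13}. Let $\mathbf Q=(Q_1,Q_2)$ be a random pair of probability laws on $\N_0$, and let the environment $\mathbf\Pi$ consist of independent copies $\mathbf Q(1),\mathbf Q(2),\ldots$ of this pair. Given $\mathbf\Pi$, each individual of type $i$ in generation $n-1$ has a $Q_i(n)$-distributed number of children of its own type, independently of all other individuals. We write $Z_i(n)$ for the number of individuals of type $i$ in generation $n$, and $\P_z$ for the probability when $Z(0)=z\in\{1,2,\ldots\}^2$.

Let $X_i(n)$ be the logarithm of the mean of $Q_i(n)$, and define $X=(X_1,X_2)$ from $\mathbf Q$ in the same way. The {\it associated random walk} $S(n)=X(1)+\ldots+X(n)$, $S(0)=0$, satisfies
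\begin{equation}\label{eq:mean}
\E_z[Z_i(n)|\mathbf\Pi]=z_ie^{S_i(n)},\quad i=1,2.
\end{equation}
Our standing assumptions are
\begin{equation}\label{eq:critical}
\E X_i=0,\qquad 0<\E X_i^2<\infty,\qquad \varrho:={\rm corr}(X_1,X_2)\in(-1,1)
\end{equation}
and
\begin{equation}\label{eq:moments}
\E|X|^{2\theta}+\E|X|^2\log(1+|X|)<\infty,
\quad\text{where }\ \theta:=\frac{\pi}{2\arccos(-\varrho)}.
\end{equation}

A single critical population survives up to time $n$ with probability asymptotic to $cn^{-1/2}$. This was shown by Kozlov~\cite{Kozlov} for linear fractional offspring laws and by Geiger and Kersting~\cite{GK} for general laws under a moment condition. For two populations, Elizarov and Wachtel~\cite[Theorem 1]{EW} obtained the following result. (They take $\E X_i^2=1$, which plays no role below.)

\begin{theorem}\label{thm:main}
Let \eqref{eq:critical} and \eqref{eq:moments} hold, and let $Q_1$ and $Q_2$ be almost surely geometric laws on $\N_0$. Then for each $z\in\{1,2,\ldots\}^2$ there is $A(z)\in(0,\infty)$ with
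\begin{equation}\label{eq:main}
\lim_{n\to\infty}n^\theta\,\P_z(Z_1(n)>0,Z_2(n)>0)=A(z).
\end{equation}
\end{theorem}

The purpose of this note is to give a short proof of this theorem. The proof in \cite{EW} starts from the results of Denisov and Wachtel~\cite{DW} on exit times from cones and passes to the Doob transform of the walk killed outside the positive quadrant. Most of the work goes into the positivity of $A(z)$, for which it is shown that both coordinates of the transformed walk eventually exceed $\log^2n$. This requires bounds for local probabilities, time reversal, concentration inequalities and Fuk--Nagaev inequalities. More recently, Arapov~\cite{Arapov} proved \eqref{eq:main} for non-geometric offspring laws when $\varrho\in(0,1)$, also by way of the Doob transform.

We start from the same results of \cite{DW} and otherwise use only textbook facts. The limit in \eqref{eq:main} is obtained by stopping the walk when the first population dies out (Lemma~\ref{lem:stop}). Its positivity rests on the following observation (Lemma~\ref{lem:insert}). Suppose that a path stays in the quadrant and is close to the boundary at time $k$. Insert at that time a short block of steps which carries it just across the boundary. The new path still stays in a slightly larger quadrant, and its exit time from the original one determines $k$ up to the length of the block. Thus the paths obtained from different $k$ overlap very little, and the whole sum over $k$ is bounded by a multiple of a single non-exit probability. No estimate for an individual time $k$ is needed.

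Several ingredients are borrowed. The decomposition according to the minimum of the walk, and the reduction of positivity to a bound for $\sum_ke^{-S_i(k)}$, are classical; see \cite{Kozlov,GK,KV,EW}. The comparison of the time horizons $n$ and $(1+\eps)n$ in Lemma~\ref{lem:stop} appears in \cite{AGKV} and in \cite{EW}. Modifying paths locally and counting preimages is a familiar device for self-avoiding walks, for example in Kesten's pattern theorem~\cite{Kesten}. We have not seen it applied to the present problem.

The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:walk} and~\ref{sec:main}. The remaining two sections derive further consequences of the same lemmas. To state the first one, put
$$
\eta_i=e^{-2X_i}\sum_{j\ge2}j(j-1)Q_i(\{j\}),\qquad \zeta=\log(e+\eta_1+\eta_2).
$$

\begin{theorem}\label{thm:general}
In Theorem~\ref{thm:main}, the assumption that the offspring laws are geometric can be replaced by $\E[\zeta^3(\zeta+|X|)^{2\theta}]<\infty$.
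\end{theorem}

For geometric laws $\eta_i=2$, so this condition follows from \eqref{eq:moments}. By H\"older's inequality it also holds in the setting of \cite{Arapov}, where $2\theta<2$ and $\E\eta_i^q<\infty$ for some $q>0$.

The second consequence is the conditional limit theorem \cite[Theorem 2]{EW}.

\begin{corollary}\label{cor:limit}
In addition to the conditions of Theorem~\ref{thm:main}, let $\E|X|^{2+\delta}<\infty$ for some $\delta>0$. Conditioned on $\{Z_1(n)>0,Z_2(n)>0\}$, the process
$$
n^{-1/2}\bigl(\log Z_1(\lfloor nt\rfloor),\log Z_2(\lfloor nt\rfloor)\bigr),\quad t\in[0,1],
$$
converges weakly, in the uniform metric, to the meander in the positive quadrant of a Brownian motion with the covariance matrix of $X$.
\end{corollary}

The additional moment is automatically finite for $\varrho<0$ and is not listed in \cite{EW}. We include it only because it is a hypothesis of the invariance principle of Duraj and Wachtel~\cite{DuW}, on which the proof in \cite{EW} relies as well.

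\section{Two lemmas on the associated random walk}\label{sec:walk}

The letter $C$ denotes constants which depend only on the law of $\mathbf Q$ and may change from line to line. Let $\R_+^2=(0,\infty)^2$ and
$$
\tau_x=\inf\{n\ge1:x+S(n)\notin\R_+^2\},\quad x\in\R_+^2.
$$
For a number $r>0$ we abbreviate $\tau_{(r,r)}$ to $\tau_r$. This is the first time at which one of the coordinates of $S$ is at most $-r$.

\subsection{Known results on the exit time}
Choose a matrix $L$ such that $LX$ has the identity covariance matrix. Then $L\R_+^2$ is a convex wedge of angle $\arccos(-\varrho)=\pi/(2\theta)$. Put
$$
u(x)=|Lx|^{2\theta}\sin(2\theta\varphi(x)),
$$
where $\varphi(x)$ is the angle between $Lx$ and a fixed side of the wedge. As a function of $Lx$, this is the positive harmonic function of the wedge, and it is comparable to $|Lx|^{2\theta-1}$ times the distance from $Lx$ to the boundary. Hence Theorems 2 and 3 of \cite{DW} apply to the walk $LS(n)$ with $p=2\theta>1$. After absorbing a constant factor into $V$, they give the following.

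\begin{proposition}[Denisov and Wachtel]
Under \eqref{eq:critical} and \eqref{eq:moments} there are a function $V:\R_+^2\to[0,\infty)$, a vector $a\in\R_+^2$ and a number $\varkappa>0$ such that, for all $x\in\R_+^2$,
\begin{gather}
\label{eq:tail}
\lim_{n\to\infty}n^\theta\P(\tau_x>n)=V(x),\\
\label{eq:harm}
V(x)=\E[V(x+S(1));\tau_x>1],\\
\label{eq:u-bound}
\P(\tau_x>n)\le Cu(x+a)n^{-\theta},\quad n\ge1.
\end{gather}
Moreover, $V(x)\sim\varkappa u(x)$ as $\min\{x_1,x_2\}\to\infty$.
\end{proposition}

In particular, $V(r,r)>0$ for large $r$. Since $\tau_x$ increases in each coordinate of $x$, the bound \eqref{eq:u-bound} remains true when the coordinates of $a$ are increased. We take them so large that $V\ge\varkappa u/2$ on $a+\R_+^2$. Then, for all $n\ge1$,
\begin{align}
\label{eq:V-bound}
\P(\tau_x>n)&\le CV(x+a)n^{-\theta},\quad x\in\R_+^2,\\
\label{eq:r-bound}
\P(\tau_r>n)&\le Cr^{2\theta}n^{-\theta},\quad r\ge1.
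\end{align}

\subsection{Stopping the walk before it exits}
Let $\mathcal F_n$ be generated by $\mathbf Q(k)$ and $Z(k)$, $k\le n$. The increments of $S$ after time $n$ are independent of $\mathcal F_n$.

\begin{lemma}\label{lem:stop}
For every $x\in\R_+^2$ and every $(\mathcal F_n)$-stopping time $\nu\le\infty$,
$$
\lim_{n\to\infty}n^\theta\P_z(\nu\le n<\tau_x)=\E_z[V(x+S(\nu));\nu<\tau_x].
$$
\end{lemma}

\begin{proof}
Write $g_n(y)=\P(\tau_y>n)$. Fix $\eps>0$ and put $N=n+\lceil\eps n\rceil$. The Markov property at time $\nu$ gives
$$
n^\theta\P_z(\nu\le n,\tau_x>N)
=\E_z\bigl[n^\theta g_{N-\nu}(x+S(\nu));\nu\le n,\nu<\tau_x\bigr].
$$
Here $N-\nu\ge\eps n$, so by \eqref{eq:V-bound} the integrand is at most $C\eps^{-\theta}V(x+a+S(\nu))$. This majorant is integrable over $\{\nu<\tau_x\}\subseteq\{\nu<\tau_{x+a}\}$, by optional stopping for the non-negative martingale $V(x+a+S(k)){\rm 1}\{\tau_{x+a}>k\}$; see \eqref{eq:harm}. By \eqref{eq:tail} and dominated convergence,
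$$
n^\theta\P_z(\nu\le n,\tau_x>N)\to(1+\eps)^{-\theta}\,\E_z[V(x+S(\nu));\nu<\tau_x].
$$
Replacing $N$ by $n$ changes the left hand side by at most $n^\theta(g_n(x)-g_N(x))$, which tends to $(1-(1+\eps)^{-\theta})V(x)$. It remains to let $\eps\to0$.
\end{proof}

\subsection{Time spent near the boundary}
Only the case $b=m$ of the next lemma is needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:insert}
There is $m_0\ge1$ such that, for all $b\ge m\ge m_0$, $n\ge1$ and $i=1,2$,
\begin{equation}\label{eq:insert}
\sum_{k=0}^n\P\bigl(S_i(k)\le m,\ \tau_m>k,\ \tau_b>n\bigr)\le Cm^2\,\P(\tau_{4b}>n).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\lfloor m^2\rfloor$. Call a block of $\ell$ increments a {\it descent} if the $i$-th coordinate of its sum is less than $-2m$, while both coordinates of all its partial sums exceed $-3m$. A non-degenerate planar Brownian motion $B$ satisfies $B_i(1)<-2$ and $\min_{t\le1}\min\{B_1(t),B_2(t)\}>-3$ with positive probability. By Donsker's theorem, there are $c>0$ and $m_0\ge 1$ such that a block is a descent with probability at least $c$ whenever $m\ge m_0$.

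For $0\le k\le n$, let $G_k$ be the event that $X(k+1),\ldots,X(k+\ell)$ is a descent and that the walk $S'$ with the $n$ increments
$$
X(1),\ldots,X(k),\ X(k+\ell+1),\ldots,X(n+\ell)
$$
satisfies the three conditions in the $k$-th summand of \eqref{eq:insert}. By independence, that summand is at most $c^{-1}\P(G_k)$.

Suppose that $G_k$ occurs. Since $S$ and $S'$ agree up to time $k$, we have $\tau_m>k$ and $S_i(k+\ell)<m-2m=-m$. Furthermore, each $S(j)$ with $j\le n$ is a value of $S'$ plus a possibly empty partial sum of the descent. Its coordinates therefore exceed $-b-3m\ge-4b$. This shows that
$$
G_k\subseteq\{k<\tau_m\le k+\ell\}\cap\{\tau_{4b}>n\}.
$$
At most $\ell$ integers $k$ satisfy $k<\tau_m\le k+\ell$, and so $\sum_{k=0}^n\P(G_k)\le\ell\,\P(\tau_{4b}>n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $T=\inf\{n:Z_1(n)Z_2(n)=0\}$, so that the event in \eqref{eq:main} is $\{T>n\}$.

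\subsection{Existence of the limit}\label{sec:exist}
Let $r\ge1$ be an integer. By \eqref{eq:tail} and Lemma~\ref{lem:stop},
$$
n^\theta\P_z(T>n,\tau_r>n)\to A_r:=V(r,r)-\E_z\bigl[V((r,r)+S(T));T<\tau_r\bigr].
$$
If $\tau_j\le n$, then $S_i(k)\le-j$ for some $i$ and some $k\le n$. In this case \eqref{eq:mean} and Markov's inequality give $\P_z(T>n|\mathbf\Pi)\le|z|e^{-j}$. Splitting $\{\tau_r\le n\}$ into the events $\{\tau_j\le n<\tau_{j+1}\}$, $j\ge r$, and using \eqref{eq:r-bound}, we obtain
\begin{equation}\label{eq:rest}
n^\theta\P_z(T>n,\tau_r\le n)\le C|z|\sum_{j\ge r}e^{-j}(j+1)^{2\theta}=:\delta_r.
\end{equation}
Thus all limit points of $n^\theta\P_z(T>n)$ lie in $[A_r,A_r+\delta_r]$. Since $\delta_r\to0$, the limit in \eqref{eq:main} exists and is finite, and $A(z)=\lim_{r\to\infty}A_r$.

\subsection{Positivity of the limit}\label{sec:positive}
The generating function $f$ of a geometric law with mean $\mu$ satisfies $(1-f(s))^{-1}=1+\mu^{-1}(1-s)^{-1}$. Iterating this identity, we find that for a population with one ancestor
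\begin{equation}\label{eq:gf}
\frac1{1-\E[s^{Z_i(n)}|\mathbf\Pi]}=\sum_{k=0}^{n-1}e^{-S_i(k)}+\frac{e^{-S_i(n)}}{1-s}.
\end{equation}
Take $s=0$. The two populations are independent given $\mathbf\Pi$, and further ancestors only increase the chance of survival. Therefore
$$
\P_z(T>n|\mathbf\Pi)\ge W_n^{-2},\quad\text{where }\ W_n:=\sum_{i=1}^2\sum_{k=0}^ne^{-S_i(k)}.
$$
Fix $r\ge m_0$ with $V(r,r)>0$. We write $e^{-s}=\int_s^\infty e^{-t}dt$ and apply Lemma~\ref{lem:insert} with $b=m=t\vee r$, followed by \eqref{eq:r-bound}:
\begin{align*}
\E[W_n;\tau_r>n]
&=\sum_{i=1}^2\int_{-r}^\infty e^{-t}\sum_{k=0}^n\P(S_i(k)\le t,\tau_r>n)\,dt\\
&\le Cn^{-\theta}\int_{-r}^\infty e^{-t}(t\vee r)^{2+2\theta}dt.
\end{align*}
In view of \eqref{eq:tail}, the expectations $\E[W_n|\tau_r>n]$ are bounded by some $K<\infty$. Jensen's inequality now gives
$$
\P_z(T>n)\ge\E[W_n^{-2}|\tau_r>n]\,\P(\tau_r>n)\ge K^{-2}\,\P(\tau_r>n).
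$$
Hence $A(z)\ge K^{-2}V(r,r)>0$, and Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Theorem~\ref{thm:general}}

Subsection~\ref{sec:exist} makes no use of the form of the offspring laws, so we only have to show that $A(z)>0$. Define $\eta_i(k)$ and $\zeta(k)$ from $\mathbf Q(k)$. For one ancestor, the ratio $\E[Z_i(k)(Z_i(k)-1)|\mathbf\Pi]/e^{2S_i(k)}$ grows by $\eta_i(k+1)e^{-S_i(k)}$ between times $k$ and $k+1$. The Cauchy--Schwarz inequality then yields Agresti's bound~\cite{Agresti}
$$
\frac1{\P(Z_i(n)>0|\mathbf\Pi)}\le e^{-S_i(n)}+\sum_{k=0}^{n-1}\eta_i(k+1)e^{-S_i(k)}.
$$
Take $r$ as in Subsection~\ref{sec:positive}. On $\{\tau_r>n\}$ the right hand side is at most $e^{r+U_i}$, where
$$
U_i=\sum_{k=0}^{n-1}\log\bigl(1+e^{\zeta(k+1)-S_i(k)}\bigr).
$$
Thus $\P_z(T>n|\mathbf\Pi)\ge e^{-2r-U_1-U_2}$ on this event. By Jensen's inequality, it is enough to prove that $\E[U_i;\tau_r>n]=O(n^{-\theta})$.

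In the $k$-th term we delete the increment $X(k+1)$. The remaining walk is independent of $\mathbf Q(k+1)$. It agrees with $S$ up to time $k$, and its later values are shifted by $-X(k+1)$. Taking $\mathbf Q$, and hence $(\zeta,X)$, independent of $\mathbf\Pi$, we get
$$
\E[U_i;\tau_r>n]\le\sum_{k=0}^{n-1}
\E\bigl[\log(1+e^{\zeta-S_i(k)});\tau_r>k,\ \tau_{r+|X|}>n-1\bigr].
$$
Now write $\log(1+e^{\zeta-s})=\int_s^\infty(1+e^{t-\zeta})^{-1}dt$. Conditionally on $\mathbf Q$, apply Lemma~\ref{lem:insert} with $m=t\vee r$ and $b=m+|X|$, followed by \eqref{eq:r-bound}. For $n\ge2$ this gives
$$
n^\theta\E[U_i;\tau_r>n]\le
C\,\E\int_{-r}^\infty\frac{(t\vee r)^2((t\vee r)+|X|)^{2\theta}}{1+e^{t-\zeta}}\,dt.
$$
Splitting the integral at $t=\zeta$ and recalling that $\zeta\ge1$, we see that it is at most $C(r)\zeta^3(\zeta+|X|)^{2\theta}$. This has finite expectation by assumption.\qed

\section{Proof of Corollary~\ref{cor:limit}}

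Let $M$ be the meander and put $s^{(n)}(t)=S(\lfloor nt\rfloor)/\sqrt n$. We use the following invariance principle from \cite{DuW} (Theorem 1 in the arXiv version), applied to $LS(n)$: if $V(x)>0$, then $s^{(n)}$ conditioned on $\{\tau_x>n\}$ converges weakly to $M$ in the uniform metric. It is stated there for all $x$ from which the killed walk can get arbitrarily deep into the cone. By \cite[Theorem 3(b)]{DW}, these include all $x$ with $V(x)>0$.

Let $F$ be a uniformly continuous functional with $|F|\le1$ and $\E F(M)=0$, and fix integers $k,r\ge1$. Given $\mathcal F_k$, on $\{\tau_r>k\}$ the walk starts afresh from $y=(r,r)+S(k)$, and its first $k$ steps do not affect the scaling limit. Hence
$$
n^\theta\E_z[F(s^{(n)});\tau_r>n\,|\,\mathcal F_k]\to0,
$$
by the invariance principle if $V(y)>0$ and by \eqref{eq:tail} alone if $V(y)=0$. For $n\ge2k$, \eqref{eq:V-bound} provides the majorant $CV(y+a)$, which is integrable over $\{\tau_r>k\}$. Therefore
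$$
n^\theta\E_z[F(s^{(n)});T>k,\tau_r>n]\to0.
$$
The event here differs from $\{T>n\}$ only on $\{T>n,\tau_r\le n\}\cup\{k<T\le n<\tau_r\}$. We use \eqref{eq:rest}, and Lemma~\ref{lem:stop} with $\nu=T$ on $\{T>k\}$ and $\nu=\infty$ otherwise, to obtain
$$
\limsup_{n\to\infty}n^\theta\bigl|\E_z[F(s^{(n)});T>n]\bigr|
\le\delta_r+\E_z\bigl[V((r,r)+S(T));k<T<\tau_r\bigr].
$$
The right hand side vanishes as $k\to\infty$ and then $r\to\infty$. By Theorem~\ref{thm:main}, $s^{(n)}$ conditioned on $\{T>n\}$ converges to $M$.

It remains to compare $\log Z_i(k)$ with $S_i(k)$. By \eqref{eq:gf}, given $\mathbf\Pi$, the number of descendants of one ancestor in generation $k$ is geometric on $\{1,2,\ldots\}$ when conditioned to be positive. The mean of this law is at least $e^{S_i(k)}$, so each of its atoms has mass at most $e^{-S_i(k)}$. A union bound over the ancestors and Markov's inequality give, for every $\gamma>0$,
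$$
\P_z\bigl(0<Z_i(k)\le\gamma e^{S_i(k)}\bigr)+\P_z\bigl(Z_i(k)\ge\gamma^{-1}e^{S_i(k)}\bigr)\le2z_i\gamma.
$$
Take $\gamma=n^{-\theta-2}$ and sum over $i$ and $k\le n$. With conditional probability tending to one, $|\log Z_i(k)-S_i(k)|\le(\theta+2)\log n$ for $i=1,2$ and all $k\le n$. The corollary follows.\qed

\end{document}
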